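# A short proof of the 312-key-avoidance theorem for alternating sign matrices

Claude

*Autonomous unpublished manuscript*

Bouvel, Smith and Striker proved that the key of an alternating sign matrix (ASM) avoids 312 exactly when its monotone triangle is gapless. We give a short proof from the definitions. Gaps in the triangle correspond to certain zeros of the matrix, which we call holes. The holes of a permutation matrix detect the pattern 312, and a step in the computation of the key never changes whether a hole exists. We also recover the Catalan enumeration of ASMs whose key avoids both 312 and 321, and the product formula for each such key. These two results need only the fact that an ASM and its key have triangles with the same diagonal.

**Keywords:** alternating sign matrix, ASM key, monotone triangle, pattern avoidance, Catalan numbers

## 1 Introduction

Lascoux [5] attached to every alternating sign matrix a permutation, its *key*, by eliminating the $-1$ entries one at a time. Aval [1] related this construction to keys of Young tableaux, and Weigandt [9] related it to bumpless pipe dreams. Bouvel, Smith and Striker [3] then studied pattern avoidance in the key. Their main theorem identifies the ASMs whose key avoids 312 with the gapless monotone triangles of Ayyer, Cori and Gouyou-Beauchamps [2]. This note gives a simpler proof of that theorem and of the two Catalan enumerations that follow it in [3].

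We use the conventions of [3]. The cell $(i,j)$ lies in row $i$ from the top and column $j$ from the left. A permutation $\pi$ is identified with the matrix having 1s in the cells $(i,\pi(i))$. It *avoids* a pattern $\sigma$ if no subsequence of $\pi(1)\dots\pi(n)$ is in the same relative order as $\sigma$.

**Definition 1.1.** An *alternating sign matrix* of size $n$ is an $n\times n$ matrix over $\{0,1,-1\}$ in which the nonzero entries of every row and every column read $1,-1,1,\dots,-1,1$.

**Definition 1.2.** Let $A$ be an ASM with a $-1$ in the cell $(a,d)$, and let
$$Q=\{(i,j): i\ge a,\ j\le d\}$$
be the quadrant southwest of it. This $-1$ is *removable* if it is the only $-1$ in $Q$. In that case, by alternation, no two 1s of $Q$ share a row or a column. Write $u$ for the 1 in the top row of $Q$ and $v$ for the 1 in its rightmost column.

The *neighbors* of the $-1$ are the 1s of $Q$ that have no other 1 of $Q$ weakly to their northeast. They run from northwest to southeast:
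$$u=(i_0,j_0),\ (i_1,j_1),\ \dots,\ (i_r,j_r)=v,\qquad r\ge1 .$$
To *remove* the $-1$, replace it and its neighbors by 0s, and put 1s in the $r$ cells
$$(i_1,j_0),\ (i_2,j_1),\ \dots,\ (i_r,j_{r-1}).$$

A removal produces an ASM. Indeed, row $a$ loses its first two nonzero entries and column $d$ loses its last two. In any other row or column, the only possible change is that its one nonzero entry in $Q$ moves within $Q$.

**Definition 1.3.** The *key* of $A$ is the permutation left after all $-1$s have been removed. We say that $A$ *key-avoids* a pattern if its key avoids that pattern.

The key does not depend on the order of the removals [1], although our arguments do not rely on this.

With $C_n=\frac1{n+1}\binom{2n}{n}$, the results of [3] that we reprove are the following.

- An ASM key-avoids 312 if and only if its monotone triangle is gapless (Theorem 3.6 below; [3, Theorem 3.8]).
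- An ASM key-avoids both 312 and 321 if and only if its triangle is gapless with at most two values in each column. There are $C_n$ such ASMs of size $n$ (Theorems 4.2 and 4.3; [3, Theorems 4.7 and 4.8]).
- The number of ASMs having a given key that avoids 312 and 321 is an explicit product of Catalan numbers (Theorem 5.2; [3, Theorem 5.5]).

In [3], the first result is proved by induction from the permutation case in [2]. The induction uses two lemmas on "bad" $-1$ entries and several comparisons of the triangles before and after a removal. The second result is derived from the first by following classical occurrences of 321 and 312 through the removals. The third uses results on Schubert polynomials and bumpless pipe dreams from [4, 9, 10].

We prove the first result by looking at a single quadrant, in which the 1s behave like those of a permutation. The other two are proved independently of it. The only outside facts we use are the bijection between ASMs and monotone triangles and the enumeration of Dyck paths.

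Section 2 recalls monotone triangles and shows that removals fix the diagonal. Section 3 proves the main theorem. Sections 4 and 5 contain the two enumerations.

## 2 Monotone triangles and their diagonals

**Definition 2.1.** A *monotone triangle* of order $n$ is a left-aligned integer array $(t_{i,k})_{1\le k\le i\le n}$ with strictly increasing rows and bottom row $1\,2\dots n$, such that
$$t_{i,k}\le t_{i-1,k}\le t_{i,k+1}\qquad(1\le k<i\le n).$$
It is *gapless* if the values in each column form an interval, that is, if $t_{i-1,k}-t_{i,k}\le 1$ for all $k<i$.

For an ASM $A$, let $t_A$ be the array whose $i$-th row lists the columns of $A$ in which the first $i$ entries sum to 1. Mills, Robbins and Rumsey [6] showed that $A\mapsto t_A$ is a bijection from ASMs of size $n$ to monotone triangles of order $n$. We write $m_i=m_i(A)$ for the last entry of row $i$ of $t_A$, and call $(m_1,\dots,m_n)$ the *diagonal* of $A$. For a permutation, $m_i=\max(\pi(1),\dots,\pi(i))$.

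**Lemma 2.2.** *The number $m_i$ is the easternmost column containing a nonzero entry in the top $i$ rows of $A$. Removing a $-1$ from the cell $(a,d)$ does not change the diagonal, and $m_i>d$ for all $i\ge a$. In particular, an ASM has the same diagonal as its key.*

**Proof:** Every $-1$ has a 1 to its east. So the easternmost column with a nonzero entry in the top $i$ rows has no $-1$ in those rows, and its first $i$ entries sum to 1. This proves the first statement.

If $i<a$, the removal does not touch the top $i$ rows. If $i\ge a$, these rows contain a 1 east of $(a,d)$, so $m_i>d$, and the removal does not touch the columns east of column $d$. □

Under Aval's correspondence [1], the diagonal is the list of row ends of a tableau. Such lists are a familiar tool in the study of keys and 312-avoidance; see Proctor and Willis [7].

## 3 Holes and 312-key-avoidance

We begin by locating the gaps of $t_A$ inside the matrix $A$.

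**Definition 3.1.** A cell $(i,j)$ is a *hole* of $A$ if $A_{i,j}=0$, $j<m_i$, and the following two sums both equal 1:

- its *west sum* $A_{i,1}+\dots+A_{i,j-1}$;
- its *south sum* $A_{i+1,j}+\dots+A_{n,j}$.

**Example 3.2.** Below are an ASM $A$, the result $A'$ of removing its $-1$, and their triangles. The holes are boxed.
$$A=\begin{pmatrix}0&0&1&0\\1&\boxed{0}&-1&1\\0&1&\boxed{0}&0\\0&0&1&0\end{pmatrix}\qquad t_A=\begin{array}{llll}3\\1&4\\1&2&4\\1&2&3&4\end{array}$$
$$A'=\begin{pmatrix}0&0&1&0\\0&0&0&1\\1&\boxed{0}&0&0\\0&1&0&0\end{pmatrix}\qquad t_{A'}=\begin{array}{llll}3\\3&4\\1&3&4\\1&2&3&4\end{array}$$
The hole $(2,2)$ of $A$ records that a column of $t_A$ skips the value 2 on entering row 2. The hole $(3,3)$ records that a column skips 3 on entering row 3. The removal changes the number of holes, but a hole remains.

The next two lemmas recast in matrix form the descriptions of gaps in [2, Sections 7 and 9].

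**Lemma 3.3.** *The cell $(i,j)$ is a hole of $A$ if and only if $t_{i,k}<j<t_{i-1,k}$ for some $k<i$, where $t=t_A$. Hence $t_A$ is gapless if and only if $A$ has no hole.*

**Proof:** Merge rows $i-1$ and $i$ of $t_A$ into the chain
$$t_{i,1}\le t_{i-1,1}\le t_{i,2}\le\dots\le t_{i-1,i-1}\le t_{i,i}=m_i .$$
The cell $(i,j)$ has entry 0 and south sum 1 exactly when the first $i-1$ entries and the first $i$ entries of column $j$ both sum to 0. This means that $j$ does not occur in the chain.

Row $i$ of $A$ is the indicator vector of row $i$ of $t_A$ minus that of row $i-1$. So the west sum counts the terms of the chain smaller than $j$, with signs $+,-,+,\dots$, and it equals 1 exactly when there is an odd number of such terms. Together with $j<m_i$, these conditions say that $j$ lies strictly between some $t_{i,k}$ and the next term $t_{i-1,k}$. □

**Lemma 3.4.** *A permutation has a hole if and only if it contains $312$.*

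**Proof:** The cell $(i,j)$ is a hole of $\pi$ exactly when $\pi(i)<j$, $j=\pi(l)$ for some $l>i$, and $j<\pi(h)$ for some $h<i$. This says that $\pi(h)\,\pi(i)\,\pi(l)$ is an occurrence of 312. □

**Lemma 3.5.** *Let $A'$ be obtained from $A$ by one removal. Then $A$ has a hole if and only if $A'$ does.*

**Proof:** We use the notation of Definition 1.2. The matrix $A'-A$ vanishes outside $Q$, and its rows and columns sum to 0. The west sum of a cell outside $Q$ involves either all or none of the cells of $Q$ in its row, so it is unchanged. The same holds for its south sum. The diagonal is unchanged by Lemma 2.2. Thus $A$ and $A'$ have the same holes outside $Q$.

Inside $Q$, the condition $j<m_i$ always holds, by Lemma 2.2. Moreover, in either matrix, no cell of $Q$ has a $-1$ to its west or to its south. So the holes in $Q$ are the zeros having a 1 to their west and a 1 to their south.

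Call two 1s of $Q$ an *increasing pair* if one is strictly northwest of the other. Consider the cell in the row of the first and the column of the second. It cannot contain a 1, and it contains a $-1$ only for the pair $(u,v)$ in $A$. Therefore:

1. $A$ has no hole in $Q$ if and only if $(u,v)$ is its only increasing pair.
2. $A'$ has no hole in $Q$ if and only if it has no increasing pair.

Let $w$ be the cell in the column of $u$ and the row of $v$. We show that both conditions are equivalent to the following.

> $(*)$ The 1s of $A$ in $Q$ other than $u$ and $v$ lie strictly southwest of $w$, and no two of them form an increasing pair.

Any other 1 of $Q$ lies strictly south of $u$ and strictly west of $v$. It forms no increasing pair with $u$ exactly when it is west of $u$, and none with $v$ exactly when it is south of $v$. So the condition in 1 is equivalent to $(*)$.

If $(*)$ holds, then $u$ and $v$ are the only neighbors. The removal replaces them by a single 1 at $w$, and $A'$ has no increasing pair.

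Conversely, suppose that $A'$ has no increasing pair. The $r$ new 1s run from northwest to southeast, so $r=1$. Thus the neighbors are $u$ and $v$, and the new 1 is at $w$. Every other 1 of $Q$ is southwest of a neighbor, so it is west of $w$ or south of $w$. Since it forms no increasing pair with $w$, it is both. These other 1s are common to $A$ and $A'$, so $(*)$ holds. □

**Theorem 3.6.** *The map $A\mapsto t_A$ restricts to a bijection from the $312$-key-avoiding ASMs of size $n$ to the gapless monotone triangles of order $n$.*

**Proof:** By Lemma 3.3, $t_A$ is gapless if and only if $A$ has no hole. By Lemma 3.5, applied to each removal, this holds if and only if the key of $A$ has no hole. By Lemma 3.4, this holds if and only if the key avoids 312. □

**Remark 3.7.** The closest precursor of a hole is the notion of a bad $-1$ in [3]. In our terms, a $-1$ is bad when a hole lies between it and the nearest 1 to its west. Definition 3.1 also includes holes east of the last 1 in a row, and this lets one condition describe both gaps and occurrences of 312.

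Holes also have a meaning in the model of [4, 9]. After $A$ is reflected from top to bottom, they are the crossing tiles of its bumpless pipe dream that came from cells with $j<m_i$. That picture suggested our definition.

## 4 Dyck paths and key-avoidance of 312 and 321

Simultaneous avoidance of 312 and 321 is a property of the diagonal, so this section and the next do not use Section 3.

**Lemma 4.1.** *A permutation avoids both $312$ and $321$ if and only if $m_i\le i+1$ for all $i$.*

**Proof:** A permutation contains 312 or 321 exactly when some entry has two smaller entries after it.

Suppose that $m_i\ge i+2$. The entry $m_i$ is in one of the first $i$ positions. At least $i+1$ values are smaller than it and at most $i-1$ of them precede it, so at least two follow it.

Suppose instead that $m_i\le i+1$ for all $i$. Then the first $i$ entries use all but one of the values $1,\dots,i+1$. So at most one value smaller than $\pi(i)$ comes after it. □

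**Theorem 4.2.** *For an ASM $A$, the following are equivalent.*

1. *$A$ key-avoids both $312$ and $321$.*
2. *$m_i(A)\le i+1$ for all $i$; that is, $A$ vanishes above its superdiagonal.*
3. *$t_A$ is gapless and has at most two distinct values in each column.*

**Proof:** Lemmas 2.2 and 4.1 give the equivalence of 1 and 2. Column $k$ of $t_A$ weakly decreases from $m_k$ at the top to $k$ at the bottom. So 2 and 3 both say that, for every $k$, the entries of column $k$ lie in $\{k,k+1\}$. □

A *Dyck path* of size $n$ is a path from $(0,0)$ to $(n,n)$, with unit east and north steps, that never rises above the line $y=x$. There are $C_n$ such paths [8]. The encoding below is a row-by-row version of the one in [3, Remark 4.10].

**Theorem 4.3.** *There are $C_n$ ASMs of size $n$ that key-avoid both $312$ and $321$.*

**Proof:** The condition $m_i\le i+1$ says that row $i$ of the triangle omits exactly one of $1,\dots,i+1$. Call the omitted value $y_i+1$, so that $0\le y_i\le i$ and $y_n=n$. Then $t_{i,k}=k$ for $k\le y_i$, and $t_{i,k}=k+1$ for $k>y_i$.

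For rows of this form, the inequalities $t_{i-1,k}\le t_{i,k+1}$ are automatic. The inequalities $t_{i,k}\le t_{i-1,k}$ amount to $y_{i-1}\le y_i$. By Theorem 4.2, the ASMs in question therefore correspond bijectively to the sequences
$$0=y_0\le y_1\le\dots\le y_n=n\qquad\text{with } y_i\le i .$$
These sequences encode the Dyck paths of size $n$, with $y_i$ the greatest height of the path on the line $x=i$. □

## 5 Returns of Dyck paths and ASMs with a given key

We now read the key from the Dyck path. Let $c=(c_1,\dots,c_k)$ be a composition of $n$ into positive parts, with partial sums $0=s_0<s_1<\dots<s_k=n$. Define a permutation $\pi_c$ by
$$\pi_c(s_l)=s_{l-1}+1\quad(1\le l\le k),\qquad \pi_c(i)=i+1\quad\text{for all other } i .$$
Its matrix is block diagonal, and its $l$-th block is the permutation $23\dots c_l1$.

**Lemma 5.1.** *The permutations of size $n$ avoiding $312$ and $321$ are exactly the $\pi_c$. An ASM has key $\pi_c$ if and only if $m_i=i$ for $i\in\{s_1,\dots,s_k\}$ and $m_i=i+1$ for all other $i$.*

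**Proof:** The permutation $\pi_c$ has the stated diagonal, so it avoids both patterns by Lemma 4.1. No other permutation $\pi$ has this diagonal, because the diagonal determines the entries from left to right. If $m_i=i+1$, then $\pi(i)=i+1$, since the earlier entries are at most $i$. If $m_i=i$, then $\pi(i)$ is the only value in $\{1,\dots,i\}$ not yet used. The second statement now follows from Lemma 2.2.

Finally, any permutation avoiding both patterns has $m_i\in\{i,i+1\}$ for all $i$, and $m_n=n$. It therefore has the diagonal of some $\pi_c$, and so equals $\pi_c$. □

**Theorem 5.2.** *The number of ASMs with key $\pi_c$ is $\prod_{l=1}^k C_{c_l-1}$.*

**Proof:** In the bijection of Theorem 4.3, we have $m_i=i$ exactly when $y_i=i$, that is, when the path passes through $(i,i)$. By Lemma 5.1, the ASMs with key $\pi_c$ thus correspond to the Dyck paths that meet the line $y=x$ exactly at $(s_0,s_0),\dots,(s_k,s_k)$.

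These points cut such a path into $k$ independent pieces. The $l$-th piece consists of an east step, a translate of an arbitrary Dyck path of size $c_l-1$, and a north step. □

Summing over all keys and applying Theorem 4.3 gives the identity of [3, Corollary 5.6].

**Corollary 5.3.** *For $n\ge1$,*
$$C_n=\sum_{k=1}^n\ \sum_{\substack{c_1+\dots+c_k=n\\ c_1,\dots,c_k\ge1}}C_{c_1-1}\cdots C_{c_k-1}.$$

Sorting these ASMs by their keys is thus the classical sorting of Dyck paths by their returns to the line $y=x$.
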